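\documentclass[a4paper,12pt]{amsart}
\usepackage{mathrsfs,amssymb,array}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\OOO}{\mathscr O}\newcommand{\mm}{\mathfrak m}
\newcommand{\muu}{\boldsymbol\mu}\newcommand{\lin}{\text{---}}
\newcommand{\Proj}{\operatorname{Proj}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pp}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\vx}[1]{\underset{#1}{\circ}}
\title[Equations of extremal contractions]{Equations of threefold extremal contractions of types (IC) and (IIB)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study extremal curve germs $(X,C)$ of terminal threefolds in which $C$ may be reducible and has a component of type (IC) or (IIB). The $\QQ$-conic bundles among them are given by four explicit families of equations. Every birational one is a neighborhood of part of the central fiber of such a $\QQ$-conic bundle. For type (IC) we also find all dual graphs of a general member of $|\OOO_X|$ containing $C$. The list contains $\QQ$-conic bundles of every odd index $m\ge5$. It also contains a divisorial germ with irreducible $C$, contrary to a statement of Koll\'ar and Mori.
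\end{abstract}
\maketitle

\section{Introduction}

\pp{1.1.} Throughout, $X$ is an analytic threefold with terminal singularities, regarded as a germ along a connected reduced complete curve $C$. It is an \emph{extremal curve germ} if $C$ is the reduced fiber of a contraction $f:(X,C)\to(Z,o)$ with $-K_X$ ample. The germ is \emph{flipping} if $f$ is small, \emph{divisorial} if $f$ is birational and not small, and a \emph{$\QQ$-conic bundle germ} if $\dim Z=2$. The germ of $X$ along a connected proper subcurve of $C$ is a birational extremal curve germ.

A component $C_0\subset C$ is of type (IC) or (IIB) if at some point $P$ the pair $X\supset C_0$ has the form
\begin{align*}
\text{(IC)}\quad&\CC^3_{y_1,y_2,y_4}/\muu_m(2,m-2,1)\supset\{y_1^{m-2}-y_2^2=y_4=0\},&&m=2k+1\ge5,\\
\text{(IIB)}\quad&\{y_1^2-y_2^3+\psi=0\}/\muu_4(3,2,1,1)\supset\{y_3=y_4=0\},&&\psi\in(y_3,y_4).
\end{align*}

\pp{1.2.} For irreducible $C$ these germs have been described through a general member $H$ of $|\OOO_X|$ containing $C$. Flips are treated in \cite[\S8]{KM92}. The main theorems of \cite{MP14} give one dual graph of $H$ for $\QQ$-conic bundles of type (IC), with $m=5$, and four graphs for type (IIB). For reducible $C$, the papers \cite{MP21,MP24} determine the general member of $|-K_X|$ and the types of the other components, and bound their number.

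We allow any $C$ and describe the threefold itself, as was done for $\QQ$-conic bundles of index two in \cite[\S12]{MP08}.

\pp{1.3.} Put $\OOO=\CC\{x,y\}$ and $\mm=(x,y)$. Take variables $\eta,\xi,\kappa$ of degree $1$ and $b$ of degree $2$. Consider pairs $Q=(Q_1,Q_2)$ of the form
\begin{equation}\tag{1.3.1}
\begin{aligned}
Q_1&=\xi\kappa+\eta(p_1\xi+p_2\kappa+p_3\eta)-yb,\\
Q_2&=\xi^2+t\kappa^2+\eta(q_1\xi+q_2\kappa+q_3\eta)-x^kb,
\end{aligned}
\end{equation}
where $p_i,q_i\in\OOO$ and $t\in\{x,y\}$. Write $k'=\lfloor k/2\rfloor$, $k''=\lceil k/2\rceil$ and
\[
\delta=p_1(o),\qquad\lambda=\partial_xq_2(o),\qquad\mu=\partial_yq_2(o),\qquad\gamma=\partial_yq_3(o).
\]
We single out four families.
\begin{itemize}
\item[(C1)] $t=x$, $k\ge2$; $p_1=p_2=0$, $p_3\in(x^k)$; $q_1\in(y,x^{k'})$, $q_2\in(y,x^{k''})$, $q_3\in(y,x^k)$; $\gamma(\gamma-\lambda\mu)\ne0$.
\item[(C2)] $t=x$, $k\ge2$; $p_2\in\mm$, $p_3\in(x^{k''})$; $q_1\in(x^{k'})$, $q_2\in(y,x^{k''})$, $q_3\in(x^k)$; $\mu\delta(\delta-\lambda)\ne0$.
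\item[(C3)] $t=x$, $k=2$; $p_2=0$, $p_3=x$; $q_1,q_2\in\mm$, $q_3\in\mm^2$; $\mu\ne0$, $\delta(\delta-\lambda)=0$.
\item[(B)] $t=y$, $k=2$; $p_1=p_2=0$, $p_3=x$; $q_1\in\mm$, $q_2,q_3\in(y,x^2)$.
\end{itemize}
Let $\bar X=\{Q_1=Q_2=0\}\subset(\CC^2,o)\times\PP(1,1,1,2)$. Away from $o$ this is the conic bundle $yQ_2-x^kQ_1=0$. With $B_i=yq_i-x^kp_i$, its discriminant is
\[
D_Q=B_3(4ty^2-x^{2k})-yB_2^2-tyB_1^2-x^kB_1B_2 .
\]
Call $Q$ \emph{admissible} if it lies in one of the four families, $D_Q$ is reduced and, in family (B), $\bar X\cap\{\eta\ne0\}$ has no triple point. Let $R(Q)$ be the sum of the reflexive hulls over $\OOO$ of the graded pieces of $\OOO[\eta,\xi,\kappa,b]/(Q_1,Q_2)$, and put $X(Q)=\Proj R(Q)$.

\pp{1.4. Theorem.} {\it The $\QQ$-conic bundle germs with a component of type {\rm(IC)} and index $m=2k+1$ are exactly the $X(Q)$ with $Q$ admissible in {\rm(C1)}, {\rm(C2)} or {\rm(C3)}. Those with a component of type {\rm(IIB)} are exactly the $X(Q)$ with $Q$ admissible in {\rm(B)}.

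The anticanonical algebra is $R(Q)$. It is generated by $\eta,\xi,\kappa,b$ and one element in each of the degrees $3,5,\dots,m$ (resp.\ $3,4$). The central curve is irreducible exactly in {\rm(C3)} with $\delta=\lambda=0$ and in {\rm(B)} with $\mu=\gamma=0$.}

\medskip
The pair $Q$ is not uniquely determined by the germ.

\pp{1.5. Theorem.} {\it Every flipping or divisorial extremal curve germ with a component of type {\rm(IC)} or {\rm(IIB)} is the germ of some $X(Q)$, with $Q$ admissible, along a connected subcurve of the central fiber.}

\pp{1.6. Corollary.} {\it The discriminant curve of a germ in Theorem {\rm1.4} has multiplicity $6$ if $P$ is a double $\mathrm{cAx/4}$ point in the sense of {\rm\cite[3.1.1]{MP14}}, and multiplicity $5$ otherwise. For an irreducible germ of type {\rm(IC)} it has two branches, which are cusps of types $(2,3)$ and $(3,4)$.}

\medskip
Let $\Delta(H,C)$ be the dual graph of the preimage of $C$ on the minimal resolution of $H$. A vertex $\bullet$ is a component of $C$ and a $(-1)$-curve. A vertex $\circ$ is exceptional; its weight, omitted when equal to $2$, is minus its self-intersection. A \emph{tail of length $l$} is a chain $\bullet\lin\circ\lin\cdots\lin\circ$ of $l\ge1$ vertices, attached by its vertex $\bullet$. The chain from $3$ to $3$ in 1.7.1 and 1.7.2 has $k-1$ vertices. Its inner weights are $2$, and for $k=2$ it is one vertex of weight $4$.

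\pp{1.7. Theorem.} {\it Let $(X,C)$ be an extremal curve germ with a component of type {\rm(IC)} and index $m=2k+1$. Then $H$ is normal with rational singularities. The graph $\Delta(H,C)$ is obtained from one of the graphs below by attaching tails of total length $n$ to $e$, and $\varepsilon\in\{0,1\}$ tails of length one to $e'$.}

\pp{1.7.1.} $n+\varepsilon\le3$:
\[
\begin{array}{ccccccccc}
\bullet&\lin&\circ&\lin&\circ&&\circ\\
&&|&&&&|\\
\overset e{\vx{k+2}}&\lin&\vx3&\lin&\cdots&\lin&\vx3&\lin&\overset{e'}\circ
\end{array}
\]
\pp{1.7.2.} $n+\varepsilon\le2$:
\[
\begin{array}{ccccccccccccc}
&&\bullet&\lin&\circ&&&&&&\circ\\
&&&&|&&&&&&|\\
\overset e{\vx{k+2}}&\lin&\circ&\lin&\circ&\lin&\vx3&\lin&\cdots&\lin&\vx3&\lin&\overset{e'}\circ
\end{array}
\]
\pp{1.7.3.} $m=5$, $n=2$:
\[
\begin{array}{ccccccccc}
&&\overset3\circ&&\circ&&\bullet\\
&&|&&|&&|\\
\overset e{\vx3}&\lin&\circ&\lin&\vx4&\lin&\circ&\lin&\circ
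\end{array}
\]
\pp{1.7.4.} $m=5$, $n\le2$:
\[
\begin{array}{ccccccccc}
&&\circ&&\circ&&\bullet\\
&&|&&|&&|\\
\overset e{\vx4}&\lin&\vx3&\lin&\vx3&\lin&\circ&\lin&\circ
\end{array}
\]
\pp{1.7.5.} {\it $m=5$, the graph of {\rm\cite[Theorem 1.3]{MP14}}, without tails.

\medskip\noindent
All these graphs occur: $17$ for each $m\ge7$, and $24$ for $m=5$. The germ is a $\QQ$-conic bundle in {\rm1.7.3}, in {\rm1.7.5}, and whenever the stated inequality is an equality. It is flipping in {\rm1.7.1} with $\varepsilon=0$, $n\le1$ and in {\rm1.7.2} with $\varepsilon=n=0$. It is divisorial otherwise.}

\pp{1.8. Remark.} According to \cite[Cor.~8.3.3]{KM92}, an irreducible germ of type (IC) is never divisorial. Case 1.7.4 with $n=0$ is a counterexample; see 3.15. In the notation of \cite{KM92,MP14} it has $m=5$, $\lambda_1(P)\ne0$ and $\alpha(P)=0$. The statement of \cite[Theorem 1.3]{MP14} is not affected.

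\medskip
We build the anticanonical algebra from its restriction to an anticanonical divisor, an approach due to Reid, using Kustin--Miller unprojection \cite{PR}. Ducat \cite{Du} used repeated unprojection in this way for divisorial extractions of curves. For $k=2$ the two cases in 3.3 are the Jerry and Tom formats of \cite{BKR}.

\section{Preliminaries}

\pp{2.1. Setup.} Let $C_0\subset C$ be of type (IC) or (IIB) at $P$. In case (IC) put $t=x$. In case (IIB) put $m=4$, $k=2$, $t=y$. We use the following known facts.
\begin{enumerate}
\item[(a)] $P$ is the only non-Gorenstein point, and it lies on all components of $C$. The other components are of type (k1A), resp.\ (IIA) \cite[Theorem 1.1]{MP24}. If $\dim Z=2$, then $Z$ is smooth \cite[\S2]{MP24}, \cite[2.1.1, 3.1.2]{MP14}.
\item[(b)] $-K_X\cdot C_0=1/m$. A general $F=\{\eta=0\}\in|-K_X|$ has Du Val singularities and contains $C_0$. The graph $\Delta(F,C_0)$ is $\mathrm D_m$ (resp.\ $\mathrm E_6$). Removing $C_0$ leaves the graph $\mathrm A_{m-1}$ (resp.\ $\mathrm D_5$) of $(F,P)$. The coefficients of $y_4$ and $y_2^k$ (resp.\ $y_3$ and $y_4$) in a section of $-K_X$ can be prescribed \cite[Theorem 1.3, Proposition 4.2, \S5]{MP21}.
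\item[(c)] Let $H\to T$ be a contraction of a normal surface germ with vanishing $R^1$ of $\OOO_H$. Deformations of the singular points extend to a deformation of $H$, and the contraction extends over every one-parameter deformation \cite[11.4]{KM92}.
\end{enumerate}
The proof in \cite[\S3]{MP24} that no component of type (k2A) meets a component $C_0$ of type (IC) assumes that $(X,C_0)$ is flipping. We supply the missing case in 3.14, using only our results for irreducible $C$.

\pp{2.2. Lemma.} {\it $F\cap C=C_0$.}
\begin{proof}
Suppose that $F$ contains another component $C_1$, and let $C_1^\sharp$ be its preimage in the index-one cover of $(X,P)$. If $C_1$ is of type (IIA), then $y_3$ or $y_4$ is a parameter on $C_1^\sharp$, contrary to 2.1(b).

In case (IC), the compact curves of $F$ contract to a Du Val point. So $C_1$ meets an end of the chain $\mathrm A_{m-1}$, and $y_1$ or $y_2$ is a parameter on $C_1^\sharp$. The second possibility contradicts 2.1(b). In the first, $y_1^k\,dy_1\wedge dy_2\wedge dy_4$ is a nonzero invariant section of $\omega$ on $C_0^\sharp\cap C_1^\sharp$. This contradicts $H^1(\gr^0_{C_0\cup C_1}\omega)=0$; see \cite[\S\S2--3]{MP24}.

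Finally, $F\cdot C_1<1$ and $F$ is Cartier outside $P$, so $F\cap C_1=\{P\}$.
\end{proof}

\pp{2.3.} Consider the graded ring
\begin{align*}
\text{(IC)}\quad S&=\CC[a,b,\theta,w]/(a^2+w\theta^2-b^{m-2}),&\deg(a,b,\theta,w)&=(m-2,2,m,-4),\\
\text{(IIB)}\quad S&=\CC[a,b,\theta,w]/(a^2-w^2\theta^3-b^3),&\deg(a,b,\theta,w)&=(3,2,4,-3).
\end{align*}
We replace $S_0$ by its analytic local ring at the origin and keep the notation. In case (IC) define $\kappa_j$ for odd $j\le m$ by $\kappa_m=\theta$, $\kappa_{m-2}=a$ and $\kappa_{j-4}=w\kappa_j$. Put
\begin{align*}
\text{(IC)}\quad(x,y,z,\xi,\kappa)&=(wb^2,\ \kappa_1\kappa_{-1},\ b\kappa_{-1}^2,\ b\kappa_{-1},\ \kappa_1),\\
\text{(IIB)}\quad(x,y,z,\xi,\kappa)&=(wa,\ w^2b\theta,\ w^2b^3,\ wb^2,\ w\theta).
\end{align*}
In both cases
\begin{equation}\tag{2.3.1}
\begin{gathered}
\xi\kappa=yb,\qquad\xi^2+t\kappa^2=x^kb,\qquad z(x^k-z)=ty^2,\\
zb=\xi^2,\qquad z\kappa=y\xi,\qquad z\xi=x^k\xi-ty\kappa.
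\end{gathered}
\end{equation}
In case (IC), for odd $i,j$ with $3\le j\le m-2$ and $1\le i\le j-4$, we have
\begin{equation}\tag{2.3.2}
\begin{gathered}
x\kappa_3=b\xi,\quad y\kappa_3=\kappa(x^{k-1}b-\kappa^2),\quad\xi\kappa_3=b(x^{k-1}b-\kappa^2),\\
(x,y,\xi,\kappa_i)\,\kappa_{j+2}=(b^2,\kappa_1\kappa_3,b\kappa_3,\kappa_{i+4})\,\kappa_{j-2},\\
\kappa_{j-2}\kappa_{j+2}=x^{(m-2-j)/2}b^j-\kappa_j^2.
\end{gathered}
\end{equation}
In case (IIB) we have
\begin{equation}\tag{2.3.3}
\begin{gathered}
(x,y,\xi)\,a=(\kappa^3+b\xi,\ xb\kappa,\ xb^2),\\
(x,y,\xi,\kappa^2)\,\theta=(a\kappa,\ b\kappa^2,\ b^2\kappa,\ a^2-b^3).
\end{gathered}
\end{equation}
The equalities of tuples are componentwise.

\pp{2.4. Lemma.} {\it {\rm(i)} $S_0=\OOO\oplus\OOO z$. In positive degrees, $S$ is generated over $\OOO$ by $\xi,b,\kappa_1,\kappa_3,\dots,\kappa_m$ (resp.\ $\xi,\kappa,b,a,\theta$).

{\rm(ii)} $(F,C_0)\simeq(\Proj S_{\ge0},\{w=0\})$ and $H^0(F,-nK_X|_F)=S_n$. If $\dim Z=2$, we may assume that $\OOO_{Z,o}=\OOO$.}
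\begin{proof}
(i) The curve $\{b=0\}\subset\Proj S_{\ge0}$ has coordinate $y$ (resp.\ $x$). For $n\ge0$, the sections of $\OOO(n)$ on it are generated by one monomial $M_n$. This is a power of $\theta$ times $1$, $\kappa_j$ or $\kappa_1\kappa_j$ with $j\ge1$ (resp.\ times $1$, $\kappa$, $\kappa^2$ or $a$). Thus $S_n=\OOO M_n+bS_{n-2}$. Elements of negative degree are divisible by $w$. This gives $S_0=\OOO+\OOO z+xS_0$ and $S_1=\OOO\kappa+\OOO\xi+xS_1$ (resp.\ $S_0=\OOO+zS_0$ and $S_1=\OOO\kappa+\xi S_0$). Now use Nakayama's lemma, (2.3.1) and induction on $n$.

(ii) The surface $\Proj S_{\ge0}$ has trivial canonical class. It has one singular point, of type $\mathrm A_{m-1}$ (resp.\ $\mathrm D_5$). The curve $\{w=0\}$ contracts to the point $z(x^k-z)=ty^2$, of type $\mathrm D_m$ (resp.\ $\mathrm E_6$). So this surface is $F$.

The torsion of $\operatorname{Cl}F$ embeds in the class groups of these two points, whose orders are coprime. Hence $\OOO_F(-K_X)\simeq\OOO(1)$, as both have degree $1/m$ on $C_0$.

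If $\dim Z=2$, the contracted surface is a double cover of $Z$. Its branch curve is of type $\mathrm D_m$ (resp.\ $\mathrm E_6$), so the cover is isomorphic to $\OOO\subset S_0$. The covering involution exchanges the two possible positions of $C_0$ in the diagram.
\end{proof}

\pp{2.5.} Let $R=\bigoplus_{n\ge0}H^0(X,-nK_X)$. By Kawamata--Viehweg vanishing, $R_n\to S_n$ is onto for $n\ge1$, and also for $n=0$ if $f$ is birational. We lift the generators of 2.4 and keep their names.

Let $\dim Z=2$. The first two relations (2.3.1) lift to relations $Q$ of the form (1.3.1). Put $B^{(1)}=\OOO[\eta,\xi,\kappa,b]/(Q_1,Q_2)$. For any $Q$ of this form, $B^{(1)}/(\eta)$ is a three-dimensional complete intersection. It is integral away from the two-dimensional locus $x=y=0$, so it is a subring of $S$. Hence $B^{(1)}$ is a Gorenstein domain, and its canonical module is $B^{(1)}(-1)$.

By (2.3.2) and (2.3.3), $B^{(1)}\subset R$ is an equality over $Z\setminus\{o\}$. Each $R_n$ is reflexive, because $C$ has codimension two. Therefore $X=X(Q)$. Finally, a conic bundle over the punctured germ has smooth total space if and only if its discriminant is reduced.

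\pp{2.6. Lemma.} {\it Let $B$ be a four-dimensional graded Gorenstein domain, finitely generated over $B_0=\OOO$, with $\omega_B\simeq B(-1)$. Let $\eta\in B_1$ be such that $\bar B=B/(\eta)$ is a subring of $S$. Let $I\ni x,y$ be a homogeneous ideal such that $B/I$ is Gorenstein of dimension three, $\eta$ is regular on $B/I$, and $\omega_{B/I}\simeq(B/I)(-d-1)$ with $d>0$.

Assume that $\bar s\in S_d$ multiplies $\bar I$ into $\bar B$, and that $\bar s\bar I$ contains a nonzerodivisor of $\bar B/\bar I$. Then $\bar s$ lifts to some $s\in\Hom(I,B)$. The \emph{unprojection} $B[s]$ satisfies the assumptions on $B$, and $B[s]/(\eta)=\bar B[\bar s]$.}
\begin{proof}
By adjunction $\Hom(I,B)/B\simeq(B/I)(-d)$, compatibly with reduction modulo $\eta$. Since $\bar s\notin\bar B$, it is a generator, and it lifts to a generator $s$. By the Kustin--Miller theorem \cite[Theorem 1.5]{PR}, the rings $B'=B[T]/(Tg-sg:g\in I)$ and $B'/(\eta)$ are Gorenstein of dimensions $4$ and $3$.

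The second ring agrees with $\bar B$ outside the zero set of $\bar I$, which has dimension at most $2$ in it. So it is the domain $\bar B[\bar s]$. Hence $\eta$ is regular and $B'$ is a domain. Since $B'[1/x]=B[1/x]$, we have $\omega_{B'}\simeq B'(-1)$.
\end{proof}

\pp{2.7.} Unprojection can be computed locally, by the following rules \cite[\S2]{PR}.
\begin{enumerate}
\item[(a)] The unprojection of $g_1=g_2=0$ in $\{Ag_1=Bg_2\}$ is $\{Tg_2=A,\ Tg_1=B\}$. A Cartier divisor is simply removed.
\item[(b)] Let $U,x$ be part of a coordinate system on a smooth fourfold, and let $V\not\equiv0$ on $U=x=0$. Unprojecting $U=x=0$ in $\{UV=x^kh\}$ a total of $i\le k$ times gives $\{V=x^iV_i,\ UV_i=x^{k-i}h\}$.
\item[(c)] Write $Q_i=r_i\cdot(x,y,\xi)$ with row vectors $r_i$. The unprojection of $x=y=\xi=0$ adds the equations $T\cdot(x,y,\xi)=r_1\times r_2$.
\end{enumerate}

\section{Case (IC)}

\pp{3.1. Setup.} Let $C_0$ be of type (IC), and let $f$ be arbitrary. Near $P$ we set $\theta=1$. Then $(b,a,\eta)$ are coordinates $(y_1,y_2,y_4)$ as in 1.1, and $w=b^{m-2}-a^2$. After subtracting multiples of $\eta$, the expansions of $\xi$ and $\kappa$ do not contain the monomial $\eta$.

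Put $\bar R=\OOO_Z[\eta,\xi,\kappa,b]\subset R$, $\bar X=\Proj\bar R$ and $\bar X^0=\{\eta\ne0\}$. Give $(b,a,\eta)$ the weight $\tau=\frac1m(2k,1,k)$.

\pp{3.2. Lemma.} {\it The ideal $(\mm_Z,\xi)$ defines a plane $\Pi=\PP(1,1,2)\subset\bar X$. The singularities of $\bar X^0$ are cDV. Along $\Pi$, outside finitely many points, $(\bar X^0,\Pi)$ is isomorphic to
\[
\bigl(\CC\times\{UK=W^k\},\ \{U=W=0\}\bigr).
\]
Here $\CC$ has coordinate $b/\eta^2$, and $U=\eta^m$, $W=a\eta^2$, $K=a^k/\eta$. On $\Pi$ we have $K=\pm\kappa/\eta$.}
\begin{proof}
The $\tau$-leading term of $\kappa$ is $\pm a^k$, and $\tau(\xi)\ge1+k/m$. We claim that
\[
\bar R_n=\{r\in R_n:\tau(r)\ge nk/m\}.
\]
On the curve $\eta=b=0$, such an $r$ is a multiple of $\kappa^n$ by a function of $y$. Subtract this multiple and divide by $b$ on $F$. By induction on $n$ and 2.4, $r|_F$ comes from $\bar R_n$. Subtracting again and dividing by $\eta$ proves the claim by induction. In particular, $\bar X$ is normal and equals $X$ over $Z\setminus\{o\}$.

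Let $Y\to X$ be the $\tau$-blowup of $P$. The sections $\eta,\xi,\kappa,b$ define a morphism $Y\to\bar X$. It maps the exceptional divisor $\PP(2k,1,k)$ isomorphically onto $\Pi$, so it contracts only finitely many curves. The $\eta$-chart of $Y$ is the displayed variety.

The preimage of $\bar X^0$ has trivial canonical class. It has terminal singularities outside the line $U=K=W=0$. So $\bar X^0$ is Gorenstein and canonical, and no crepant divisor has a point as center. Such singularities are cDV \cite[Theorem 5.35]{KM98}.
\end{proof}

\pp{3.3. Proof of 1.4 for (IC); necessity.} Let $\dim Z=2$, take $Q$ as in 2.5, and set $\eta=1$. Since $\Pi\subset\bar X$, we have $p_2,p_3,q_2,q_3\in\mm$. We may translate $\xi$ and $\kappa$ by elements of $\mm$, and $b$ by elements of $\OOO$. So assume $p_2=0$ and $p_3=\rho x+\dots\in\CC\{x\}$. Along $\Pi$ the gradients of $Q_1,Q_2$ in $(x,y,\xi)$ are
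\[
r_1=(\rho,\,-b,\,\kappa+\delta),\qquad r_2=\bigl(\kappa(\kappa+\lambda)+\partial_xq_3(o),\ \mu\kappa+\gamma,\ q_1(o)\bigr).
\]
By 3.2, for general $b$ the entries of $r_1\times r_2$ generate the ideal $(\kappa)$. In particular, $r_1$ and $r_2$ are dependent along the line $L=\Pi\cap\{\kappa=0\}$. This forces $\partial_xq_3(o)=q_1(o)=0$ and leaves two cases.

\pp{3.3.1. Case $\gamma\ne0$, $\rho=\delta=0$.} Here
\[
r_1\times r_2=\kappa\cdot\bigl(-\mu\kappa-\gamma,\ \kappa(\kappa+\lambda),\ b(\kappa+\lambda)\bigr),
\]
so $\gamma\ne\lambda\mu$. Translate $\kappa$ to get $p_1=0$.

Regard $x,b$ as parameters. For $x=0$, the function $Q_1$ on the smooth surface $Q_2=0$ has a nondegenerate critical point at $\xi=\kappa=y=0$. Let $N(x,b)$ be its critical value. By the Morse lemma,
\begin{equation}\tag{$*$}
\bar X^0=\{UV=N(x,b)\},\qquad\Pi=\{U=x=0\}
\end{equation}
near each point of $L$. By 3.2, $x^k$ divides $N$.

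At the critical point we have $dQ_1=s\,dQ_2$ with $s\equiv-b/\gamma\pmod x$. Since $\partial_bN=-y+sx^k$, we get $y\equiv0\pmod{x^k}$ there. Put $\bar q_i=q_i(x,0)$. Modulo $x^k$, the equations $\kappa=s(2\xi+q_1)$ and $\xi=s(2x\kappa+q_2)$ give
\[
\xi\equiv\frac{s(\bar q_2+2xs\bar q_1)}{1-4xs^2},\qquad\kappa\equiv\frac{s(\bar q_1+2s\bar q_2)}{1-4xs^2}.
\]
We may use $(x,s)$ as coordinates in place of $(x,b)$. So the congruences $Q_1\equiv Q_2\equiv0$ hold identically in $s$. Setting $s=0$ gives $p_3\equiv\bar q_3\equiv0$. Then $\xi\kappa\equiv0$ gives $\bar q_2^{\,2}+x\bar q_1^{\,2}\equiv0$. The two summands have orders of different parity, so $\ord\bar q_1\ge k'$ and $\ord\bar q_2\ge k''$. This is (C1).

\pp{3.3.2. Case $\gamma=0$.} Here $q_3\in\mm^2$ and
\[
r_1\times r_2=\kappa\cdot\bigl(-\mu(\kappa+\delta),\ (\kappa+\lambda)(\kappa+\delta),\ \rho\mu+b(\kappa+\lambda)\bigr).
\]
So $\mu\ne0$, and $\rho\ne0$ if $\delta=\lambda$.

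If $\delta=0$, then again $\rho\ne0$. Otherwise both $Q_i$ would be singular at $b=\kappa=0$, which would not be a cDV point. For general $b$, the quadratic part of $Q_2$ on $Q_1=0$ then contains $\xi^2$, and its only term with $\kappa$ is $(\lambda+\rho\mu/b)x\kappa$. Its rank is $3$, so $k=2$.

Thus if $\delta=0$, or if $k=2$ and $\delta=\lambda$, rescaling $\eta$ gives (C3). In the remaining cases $\delta\mu\ne0$. Then $(*)$ holds with $N$ the critical value of $Q_2$ on $Q_1=0$, and again $x^k$ divides $N$.

As a function of $(\xi,\kappa,y)$, $Q_2$ has a nondegenerate critical point. Let $y_0(x)$ be its $y$-coordinate. Translate $\xi$ and $\kappa$, first by functions of $x$ and then by multiples of $y-y_0$, to get
\[
Q_2=\xi^2+x\kappa^2+\tilde y\kappa+g(x)-x^kb,\qquad\tilde y=(\mu+\cdots)(y-y_0).
\]
We still have $p_2,p_3\in\mm$. Put $p=p_3(x,y_0)$. The equation $dQ_2=s\,dQ_1$ reads
\[
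2\xi=s(\kappa+p_1),\qquad2x\kappa+\tilde y=s(\xi+p_2),\qquad\kappa=s\,\partial_{\tilde y}Q_1.
\]
Modulo $x$ we have $s\equiv0$ and $\partial_{\tilde y}Q_1\equiv(\mathrm{const}-b)/\mu$. Let $l=\ord_xs$. Then $\ord_x\tilde y>l$, and $Q_1=0$ gives
\[
\delta\xi\equiv\delta^2s/2\equiv y_0b-p\pmod{x^{l+1}}.
\]
Hence $l=\min(\ord y_0,\ord p)$. Also $x^k$ divides $sy=\partial_bN+x^k$.

If $\ord y_0=l$, this gives $2l\ge k$. If $\ord y_0>l$, the leading coefficient of $s$ is constant. The coefficient of $x^{l+1}$ in $y$ then depends on $b$, through the term $2x\kappa$, so $2l+1\ge k$. In both cases $\ord y_0\ge k''$ and $\ord p\ge k'$. Moreover, $N\equiv g+p^2/\delta^2\pmod{x^k}$.

The substitution $\xi\mapsto\xi-p/\delta$ now gives $q_1\in(x^{k'})$, $q_2\in(y,x^{k''})$, $q_3\in(x^k)$ and $p_3\in(y,x^{k''})$. A translation of $b$ gives (C2). Note that $\lambda=0$ when $k\ge3$.\qed

\pp{3.4. Lemma.} {\it Let $Q$ be in {\rm(C1)} or {\rm(C2)}. Then $(*)$ holds with $N=x^kh$. Here $h(0,b)$ is a polynomial of degree $2$ or $3$ in {\rm(C1)}, and $1$ or $2$ in {\rm(C2)}. Along $\Pi\setminus L$ the variety $\bar X^0$ is smooth, except for one node in {\rm(C2)}.}
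\begin{proof}
Put $\xi=x^{k''}\xi'$ and $\kappa=x^{k'}\kappa'$. Put $y=x^ky'$ in (C1) and $y=x^{k''}y'$ in (C2). Let $\zeta=\xi'$ for even $k$, and $\zeta=\kappa'$ for odd $k$. Divide the equations by the evident powers of $x$ and set $x=0$. We find that $N=x^kh$, where $h(0,b)$ is the critical value of the nondegenerate quadratic function
\begin{align*}
\text{(C1)}\quad&\xi'\kappa'+c_0+(b/\gamma)(\zeta^2+c_1\xi'+c_2\kappa'+c_3-b),\\
\text{(C2)}\quad&\zeta^2+c_1\xi'+(c_2+\mu y')\kappa'+c_3-b,\qquad\delta\xi'=by'-c_0-c_4\kappa'.
\end{align*}
The $c_i$ are constants, and $c_4=0$ for even $k$. Let $c=c_2$ for even $k$ and $c=c_1$ for odd $k$. Each function is linear in one of its two variables, and this determines $\zeta$ at the critical point. The critical value has degree $3$ (resp.\ $2$) if $c\ne0$, and degree $2$ (resp.\ $1$) if $c=0$.

The last assertion follows from the formulas for $r_1\times r_2$. In (C2), $p_2$ only adds a polynomial in $\kappa$ to the last entry. So there is exactly one zero outside $L$; it is reduced and has $\kappa=-\delta$.
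\end{proof}

\pp{3.5. The families (C3) and (B).} For these we can write
\[
Q_2=\Phi(x,y,\xi)+\sigma\cdot(n_1x+n_2y).
\]
Here $\Phi=\xi^2-bx^2+\cdots$ is a quadratic form whose other coefficients do not involve $b$, and
\begin{align*}
\text{(C3)}\quad&\sigma=\kappa,&(n_1,n_2)&=(\kappa+\lambda\eta,\mu\eta),\\
\text{(B)}\quad&\sigma=\kappa^2+\mu\kappa\eta+\gamma\eta^2,&(n_1,n_2)&=(0,1).
\end{align*}
Unproject $\Pi$. By 2.7(c), the quotient of the new ring by $(x,y,\xi,\sigma)$ is $\CC[\eta,\kappa,b,T]/(\sigma)$, so we can unproject this ideal too. We describe the result over $\eta=1$. On $\Pi$,
\[
r_1\times r_2=\sigma\cdot(\nu_1,\nu_2,\nu_3),\qquad\nu=\bigl(-n_2(\kappa+\delta),\ n_1(\kappa+\delta),\ n_2+bn_1\bigr).
\]
This does not vanish where $\sigma\ne0$, so these points of $\Pi$ are removed. Consider a point of $\Pi$ with $\sigma=0$.

\pp{3.5.1. Subcase $\kappa+\delta\ne0$.} Eliminate $\xi$ by $Q_1$ and put $U=n_1x+n_2y$. The equation becomes $UV=x^2h$, with $V\equiv\sigma\bmod(U,x)$. On the line $\sigma=0$ of $\Pi$, the function $h$ is proportional to $\Phi(\nu)$. This has degree $2$ in $b$ for (C3), where $\delta=\lambda\ne0$, and degree $1$ for (B).

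By 2.7(b) the result is $\{V=x^2V_2,\ UV_2=h\}$. Its central fiber has one line over each root of $h$. If the root of $\sigma$ is simple, then $V$ is a coordinate, and each line carries at most one singular point, of type cA. If it is double, we eliminate $b$. The threefold is then smooth along the line if $dV\ne0$ at the point, and singular along it otherwise. The second alternative means that $\bar X^0$ has a triple point.

\pp{3.5.2. Subcase $\kappa=\delta=0$.} Eliminate $x$ by $Q_1$ and complete the square. The equation becomes
\[
\xi^2+Dy^2+\sigma(\nu_3'y-\nu_2'\xi)=0,
\]
where $\nu_2'\in(\kappa)$ and $\nu_3'\equiv(\mathrm{unit})\cdot\nu_3\bmod\kappa$. Applying 2.7(a) twice gives
\[
\xi=\sigma\nu_2'-Ty,\qquad T'\sigma=T^2+D,\qquad T'y=T\nu_2'-\nu_3'.
\]
Nothing lies over our point unless $\nu_3=0$ there. This happens only in (C3), with $\lambda\ne0$ and $b=-\mu/\lambda$. Then we eliminate $\xi$ and $b$ and get $T'\kappa=T^2+D$. Over the point lie one or two lines. Each carries at most one singular point, of type cA.

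\pp{3.6. Proof of 1.4 for (IC); sufficiency.} Let $Q$ be admissible in (C1), (C2) or (C3). Starting from $B^{(1)}$, we construct rings $B^{(j)}$ for odd $j\le m$ with
\[
B^{(j)}/(\eta)=\OOO[\xi,b,\kappa_1,\dots,\kappa_j]\subset S.
\]
Let $j<m$. By (2.3.1) and (2.3.2), the ideal $\bar I_j=(x,y,\xi,\kappa_1,\dots,\kappa_{j-2})$ lies in the radical of $(x,y)$. Suppose that we have an ideal $I_j\ni x,y$ with $B^{(j)}/I_j=\CC[\eta,b,\kappa_j]$. Its reduction modulo $\eta$ is then $\bar I_j$. By (2.3.2), Lemma 2.6 applies with $\bar s=\kappa_{j+2}$ and produces $B^{(j+2)}$.

Take $I_1=(x,y,\xi)$. For (C3), the ideal $I_3$ is given by 3.5. For (C1) and (C2), let $j=2i+1$ with $1\le i<k$. By 3.4 and 2.7(b), $\Proj B^{(j)}$ is $\{UV_i=x^{k-i}h\}$ over a neighborhood of $L$. The preimage $\{U=x=0\}$ of $L$ is a surface with coordinates $b/\eta^2$ and $\kappa_j/\eta^j$. Let $I_j$ be its ideal. Then $B^{(j)}/I_j$ is birational over $\CC[\eta,b,\kappa_j]$. It is finite over this ring by the statement on the radical. Hence the two rings are equal.

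Put $B=B^{(m)}$ and $X=\Proj B$. The divisor $\eta=0$ is the surface $F$ of 2.4. So $X$ is smooth along $F\setminus\{P\}$, the index-one cover at $P$ has coordinates $b,a,\eta$, and $C_0$ is of type (IC).

Outside $F$, family (C3) is described in 3.5. In (C1) and (C2), $X$ is $\{UV_k=h\}$ over a neighborhood of $L$. Each root of $h(0,b)$ gives a line of the central fiber, with at most one singular point, of type cA. The node in (C2) gives one more line, along which $X$ is smooth.

Thus the central fiber is a curve. Since $D_Q$ is reduced, $X$ is terminal. The divisor $-K_X=\OOO(1)$ is ample. The sequence $x,y$ is regular on $B$, so $B=R(Q)$. The central curve is irreducible exactly in (C3) with $\delta=\lambda=0$.\qed

\medskip
In all three families the initial form of $D_Q$ is $y^3(4\gamma xy-(\lambda x+\mu y)^2)$. In the irreducible case, the terms on its Newton polygon are $-\mu^2y^5-4x^4y^2+x^7$. This proves Corollary 1.6 for (IC).

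\pp{3.7. The equation of $H$.} Return to 3.1, with $f$ arbitrary. By \cite[2.2, 2.5, 2.8]{MP14} and \cite[8.2, 8.5, 8.7]{KM92}, there are functions $\lambda_1,\alpha$ of $ab$ with the following property. Put $u=w+\lambda_1b^{k-2}\eta$. Then every $s\in\mm_Z$ satisfies
\begin{equation}\tag{3.7.1}
s\equiv c(s)\cdot(\mathrm{unit})\cdot(b^2u+\alpha a\eta^2)\mod(u^2,u\eta,\eta^3),\qquad c(s)\in\CC.
\end{equation}
The ideal $J=(u,\eta^2)$ extends along $C_0$, and $I_{C_0}/J\simeq\OOO_{C_0}(-F)$. If $c(s)\ne0$, then $\{s=0\}$ is smooth along $C_0\setminus\{P\}$. Put $\lambda_0=\lambda_1(P)$ and $\alpha_0=\alpha(P)$. If $m\ge7$, then $\alpha_0\ne0$. (The proof of this in \cite[2.8]{MP14} covers every birational germ, since $R^1f_*\omega_X=0$.)

Modulo $\eta$ we have $x\equiv b^2w$ and $y\equiv aw^k$, so $c(x)\ne0=c(y)$. In leading forms, identify $\kappa$ with its leading term $\pm a^k$. The part of $s$ of $\tau$-weight $1$ is $a\,s^*(\kappa,\eta)$, where $s^*$ is a quadratic form. The part of $\xi$ of weight $1+k/m$ is $a\,\xi^*(b,\kappa,\eta)$. The form $x^*$ is divisible by $\eta$, and $y^*$ is not. By 3.2,
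\begin{equation}\tag{3.7.2}
\text{$\xi^*$ and all the $s^*$ have finitely many common zeros on $\Pi\cap\bar X^0$.}
\end{equation}

Let $m=5$, and put $v=\kappa+\lambda_0\eta$. The sections $\xi$ and $v$ lie in $J$, because their classes modulo $J$ are constants that vanish at $P$. Hence
\[
\xi^*=bv+\chi(\kappa,\eta),\qquad s^*\equiv(\mathrm{const}\ne0)\cdot c(s)\,\alpha_0\eta^2\pmod v,
\]
where $\chi$ is a cubic form. Lift the relation $xa=b\xi$ to $R$ and restrict it to $\Pi$. This gives
\begin{equation}\tag{3.7.3}
xa-b\xi+\kappa\,x^*(\kappa,\eta)\in\eta\cdot(\mm_Z,\xi)\bar R.
\end{equation}
Let $\varphi\in\mm_Z$ be general, so that $H=\{\varphi=0\}$.

\pp{3.8. Lemma.} {\it Let $m=5$ and $\alpha_0=0$. Then $\varphi^*$ is $v$ times a general linear form. After adding a multiple of $b^2\eta^2$ to $u$, we have $\varphi\equiv\eta^3G\pmod u$, where $G$ contains the monomial $b$.}
\begin{proof}
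All the $s^*$ are divisible by $v$. By (3.7.2), $\chi$ is not. There is a relation $Q_1=0$ as in (1.3.1), with $p_1\in\OOO_Z$ and $p_2,p_3\in\mm_Z$. Its $\tau$-leading part gives
\[
y^*=v\cdot(\kappa+p_1(o)\eta),\qquad\chi\cdot(\kappa+p_1(o)\eta)=-\eta(p_2^*\kappa+p_3^*\eta).
\]
Therefore $\kappa+p_1(o)\eta=v$ and $y^*=v^2$, and some $p_i^*$ is not divisible by $v^2$. This proves the first assertion.

On $C_0^\sharp$ the function $\alpha a$ is divisible by $b^4$. So we can change $u$ as stated to get $\mm_Z\subset(u,\eta^3)$. Write $x\equiv\eta^3G\pmod u$. Since $\kappa\in(u,\eta)$ and $\xi,v\in(u,\eta^2)$, relation (3.7.3) gives $xa\equiv b\xi\bmod(u,\eta^4)$. Hence $\xi\equiv\eta^3G'\pmod u$, with $bG'=aG$ on $C_0^\sharp$. As $v\nmid\chi$, the series $G'$ contains $a$. So $G$ contains $b$. The same then holds for a general $\varphi$.
\end{proof}

\pp{3.9. Lemma.} {\it Let $m=5$ and $\lambda_0\alpha_0\ne0$, and assume that $\varphi$ does not contain $a\eta^2$. Then its terms $b^2\eta,b\eta^3,\eta^5$ form a quadratic polynomial in $b$ with distinct roots.}
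\begin{proof}
All the $s^*$ are divisible by $\kappa$. So $x^*$ is a nonzero multiple of $\kappa\eta$, and $y^*=\kappa v$.

Use the weight $\frac15(2,3,1)$, whose center on $\bar X^0$ is $L=\Pi\cap\{\kappa=0\}$. Let $s^\circ$ be the part of $s$ of weight $1$, and $\xi^\circ$ the part of $\xi$ of weight $6/5$, both at $\eta=1$. If the lemma fails, the linear space of the polynomials $s^\circ(b)$ consists of squares. After translating $b$, it is spanned by $x^\circ=\lambda_0b^2$. Since $c(y)=0$, we have $y^\circ=0$.

The coefficient of $a$ in $\xi^\circ$ is $\lambda_0b+\chi(0,1)$. By (3.7.3) it divides $x^\circ$, so $\chi(0,1)=0$. Thus $x^*$ and $\xi^*$ are local coordinates on $\Pi$ at the point $O=\{b=\kappa=0\}$, and all the $s^*$ vanish there.

By 3.2, $\bar X$ is a hypersurface at $O$, so the ideal of $\Pi$ has two generators there. By the above, we may take these to be $x$ and $\xi$. Write $y=h_1x+h_2\xi$. The linear part of $y^*=h_1x^*+h_2\xi^*$ at $O$ gives $h_1(O)\ne0$. On the other hand, $0=h_1|_L\,x^\circ+h_2|_L\,\xi^\circ$, and only $\xi^\circ$ involves $a$. So $h_1|_L=0$, a contradiction.
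\end{proof}

\pp{3.10. The singularity $(H,P)$.} There are five cases:
\begin{enumerate}
\item $\lambda_0\alpha_0\ne0$, and $\varphi$ contains $a\eta^2$;
\item $\lambda_0=0\ne\alpha_0$;
\item $m=5$, $\lambda_0\alpha_0\ne0$, and $\varphi$ does not contain $a\eta^2$;
\item $m=5$, $\lambda_0\ne0=\alpha_0$;
\item $m=5$, $\lambda_0=\alpha_0=0$.
\end{enumerate}
The series $\varphi$ never contains $ab$. It contains $b^k\eta$ exactly when $\lambda_0\ne0$. The form $\varphi^*$ has distinct roots, since the $s^*$ span at least a pencil.

We make a general change of coordinates of the following kind. In (1) and (2), add to $a$ the product of $\eta$ and a form of degree $k-1$ in $b,\eta^2$. In (3) and (5), add a multiple of $\eta^2$ to $b$. In (4), use the coordinates $(b,a,u)$ of 3.8, in which $\varphi|_{u=0}=(\mathrm{unit})\cdot w^3G$. Then add a combination of $bu,u^3$ to $a$, and a combination of $b^8,b^5a^2,b^2a^4,a^7$ to $u$.

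By 3.7--3.9, $\varphi$ is now nondegenerate for its Newton polyhedron. The vertices are:
\[
\begin{array}{ll@{\qquad}ll}
(1)&b^m,a^2b^2,a^m,a\eta^2,\eta^m,b^k\eta;&(2)&b^m,a^2b^2,a^m,a\eta^2,\eta^m,b^{k-1}\eta^3;\\
(3)&b^5,a^2b^2,a^5,a^3\eta,\eta^5,b^2\eta;&(4)&b^{10},a^6b,a^{10},a^3u,au^2,u^5,b^2u;\\
(5)&b^5,a^2b^2,a^5,a^3\eta,\eta^5,b\eta^3.
\end{array}
\]
For $m=5$, the face $b^2v+a\varphi^*$ in (1) and (3) is nondegenerate because $\alpha_0\ne0$.

So $(H,P)$ is normal, and Oka's algorithm \cite{Oka}, \cite[\S6]{NS} resolves it. The exceptional curves are rational. They correspond to the weights below, multiplied by $m$. Here $\Sigma$ is the chain $(j,m-j,\frac{m+j}2)$, $j=3,5,\dots,m-2$.
\begin{enumerate}
\item $(2,m-2,1)$, $\Sigma$, $(m-1,1,k)$ twice, $(1,m-1,k+1)$, $(2,m-2,m+1)$.
\item $(2,m-2,1)$, $(3,2m-3,k+2)$, $(4,2m-4,m+2)$, $\Sigma$, $(m-1,1,k)$ twice, $(2,m-2,m+1)$.
\item $(2,3,1)$ twice, $(6,4,3)$, $(3,2,4)$, $(4,1,2)$, $(1,4,3)$, $(2,3,6)$.
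\item $(2,3,1)$, $(3,2,4)$, $(4,1,2)$, $(3,2,9)$, $(4,1,7)$, $(1,4,8)$, $(2,3,16)$.
\item $(2,3,1)$, $(6,4,3)$, $(5,5,5)$, $(3,2,4)$, $(4,1,2)$, $(6,9,8)$, $(3,7,4)$, $(4,6,7)$, $(2,3,6)$.
\end{enumerate}
The first weight is $e$, and $C_0$ meets the last one. For a curve $E$ of weight $\mathbf v$, the adjacent weights, including coordinate rays, sum to $-E^2\cdot\mathbf v$. This gives the graphs 1.7.1--1.7.5 without tails. The codiscrepancy of $E$ is $1+\mathbf v(\varphi)-|\mathbf v|$, where $|\mathbf v|$ is the sum of the entries.

\pp{3.11. Proof of 1.7; necessity.} All components of $C$ pass through $P$, so $H$ is normal. On its minimal resolution, every proper subconfiguration of the compact curves is negative definite. As $K_H\cdot C_i<0$, each $C_i$ becomes a $(-1)$-curve, and the codiscrepancies that it meets sum to less than $1$. In particular, the other singular points of $H$ are Du Val.

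The curves over $P$ of codiscrepancy less than $1$ are the curve met by $C_0$ and certain ends of the graph. In case (5) the configuration is already a fiber, so $C=C_0$. In the other cases, definiteness allows a further $C_i$ to meet only a curve of weight $\frac1m(2,m-2,1)$ or, outside case (4), of weight $\frac1m(m-1,1,k)$. Their codiscrepancies are $1-1/m$ and $(k+1)/m$, both greater than $1/2$. So $C_i$ meets exactly one of them, transversally. By definiteness it starts a tail, and different tails are disjoint.

A tail of length $l$ lowers a weight by $l$ when contracted. Contracting $C_0$ and the $(-1)$-curves that then appear turns the graphs without tails into
\[
\begin{array}{ccccc}&&\circ\\&&|\\\overset e{\vx{d}}&\lin&\circ&\lin&\overset{e'}\circ\end{array}
\qquad\qquad
\begin{array}{ccccccc}&&\overset3\circ\\&&|\\\overset e{\vx3}&\lin&\circ&\lin&\circ&\lin&\circ\end{array}
\qquad\qquad\overset e\circ
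\]
The first has $d=4$ in case (1) and $d=3$ in case (2). The second is case (3), and the third is case (4). Semidefiniteness gives the conditions in 1.7.1, 1.7.2 and 1.7.4, with equality exactly for a fiber.

In case (3), suppose that neither $(-3)$-curve carries tails of total length $2$. Then the cycle with coefficient $1$ on these two curves and $2$ on the other three is anti-nef. So its pull-back is the compact part of the divisor of a function on $H$. This function extends to $X$, as $R^1f_*\OOO_X=0$. It has order $2$ on the curve of weight $\frac15(6,4,3)$, so it contains $a\eta^2$, a contradiction. Hence we get 1.7.3.

Each graph is part of a fiber of a rational curve fibration, so $H$ has rational singularities.

Let $f$ be birational. Except in the three cases listed as flipping, $f(H)$ is smooth or Du Val. Then $Z$ is Gorenstein, and $f$ is divisorial. In those three cases, the $\QQ$-cycle on $C$ numerically equivalent to $K_H$ has square $-1/3$ or $-1/2$. Suppose that there is an exceptional divisor $E$. It is $\QQ$-Cartier, because $P$ is the only singular point. It cuts $r\ge1$ disjoint $(-1)$-curves on a nearby level set of $\varphi$. Hence $(E|_H)^2=K_H\cdot E|_H=-r$. This gives $K_H^2=(K_H-E|_H)^2-r\le-1$, a contradiction.\qed

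\pp{3.12. Proof of 1.7; existence.} Take a nondegenerate $\varphi$ with one of the five polyhedra. Attach $C_0$ and the tails to the resolution of $\{\varphi=0\}$, and contract the vertices $\circ$ to get a surface $H$. By 2.1(c), $H$ has a deformation whose total space $X$ is $\CC^3/\muu_m$ at $P$, and is $UV=W^l+\varphi^l$ at the $\mathrm A_{l-1}$ point of each tail. This is an extremal curve germ, and $C_0$ is of type (IC).

A general member has the same graph as $H$. Indeed, the degrees $-K_X\cdot C_i$ fix the positions of the tails, and the singularities of $X$ fix their lengths. By (3.7.1), $\varphi$ determines whether $\lambda_0$ and $\alpha_0$ vanish. Finally, case (1) is open, and a $\QQ$-conic bundle with $n=2$, $\varepsilon=0$ cannot have graph 1.7.1.\qed

\pp{3.13. Proof of 1.5 for (IC).} Let $f$ be birational. By 1.7, attaching some tails of length one to $e$ turns $\Delta(H,C)$ into a fiber. For each new tail, take a disk on the resolution transversal to $e$ at a general point. Let $D\subset H$ be its image.

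Near a circle in $D\setminus\{P\}$, the threefold $X$ has coordinates $(z_1,z_2,\varphi)$ with $D=\{z_2=\varphi=0\}$. Glue in a polydisk by
\[
(z_1,z_2,\varphi)\longmapsto(z_1^{-1},z_1^lz_2,\varphi).
\]
This completes $D$ to a rational curve. Choose $l$ so that it becomes a $(-1)$-curve on the resolution.

We obtain a terminal germ $(X',C')$ that contains $(X,C)$ and to which $\varphi$ extends. The surface $\{\varphi=0\}$ is a rational curve fibration. The divisor $-K_{X'}$ is positive on the new curves, since $e$ has codiscrepancy less than $1$. By 2.1(c), $(X',C')$ is a $\QQ$-conic bundle germ. Now apply 1.4.\qed

\pp{3.14. The missing case of 2.1(a).} Suppose that $C=C_0\cup C_1$, where $C_1$ is of type (k2A) and $(X,C_0)$ is divisorial of type (IC). By 1.7 for the irreducible germ $(X,C_0)$, we have $m=5$ and $\alpha_0=0$. Let $\varphi$ be a general function on $(X,C_0)$ vanishing on $C_0$.

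Cut $X$ near a circle in $C_0\setminus\{P\}$, where $\varphi$ is one of three coordinates. Reglue by $\varphi\mapsto\varphi+\epsilon a\eta^2$, keeping the other two. For small $\epsilon$ this gives an extremal curve germ \cite[Theorem 3.2]{MP11}, with the same germ along $C_1$. The function $\varphi+\epsilon a\eta^2$ extends along $C_0$, so $\alpha_0\ne0$ for $\epsilon\ne0$. The germ along $C_0$ is then flipping, and \cite[\S3]{MP24} gives a contradiction.

\pp{3.15. Example.} In $\CC^3_{b,a,u}/\muu_5(2,3,1)$ take
\[
\varphi=u(b^2+au+a^3+u^4)+(b+a^4)(a^6+b^9).
\]
Complete the curve $u=a^2+b^3=0$ as in 3.13. The result is an irreducible germ of type (IC), with graph 1.7.4 and $n=0$. Seven successive contractions leave a single $(-2)$-curve. So $Z$ has a hyperplane section of type $\mathrm A_1$, and the germ is divisorial.

\section{Case (IIB)}

\pp{4.1. Setup.} Let $C_0$ be of type (IIB), and set $\theta=1$ near $P$. By 2.4, the index-one cover is a hypersurface in $\CC^4_{a,b,\kappa,\eta}$, with $\muu_4$-weights $(3,2,1,1)$. Its equation is
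\[
a^2-b^3-\sigma_0(\kappa,\eta)+\eta\cdot(\text{terms of degree}\ge2)=0,
\]
where $\sigma_0=\kappa^2+\cdots$ is a quadratic form. Modulo $\eta$ we have $x\equiv a\kappa$, $y\equiv b\kappa^2$ and $\xi\equiv b^2\kappa$. We may assume that $\xi$ does not contain the monomial $\eta$.

\pp{4.2. Proof of 1.4 for (IIB); necessity.} Take $Q$ as in 2.5. First give $(a,b,\kappa,\eta)$ the weights $(1,2,1,1)$. The associated graded ring is $\CC[a,b,\kappa,\eta]/(a^2-\sigma_0)$. Up to terms of higher weight,
\[
x=a(\kappa+c\eta),\qquad y=c'a\eta,\qquad\xi=a\eta\cdot l(\kappa,\eta),
\]
with $l$ linear. The parts of $Q_1,Q_2$ of weight $2$ give $p_2,p_3,q_2,q_3\in\mm$. The coefficient of $b$ in the part of $Q_1$ of weight $4$ gives $c'=0$.

Next use the weights $(3,2,1,1)$, with graded ring $\CC[a,b,\kappa,\eta]/(\sigma_0)$. In the part of $Q_2$ of weight $6$, the coefficient of $b^2$ is $q_1(o)\eta(\kappa+c''\eta)$. It must be divisible by $\sigma_0$, so $q_1\in\mm$.

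For the first weights, the part of $Q_2$ of weight $4$ is now
\[
a\eta(\kappa+c\eta)\bigl(\partial_xq_2(o)\kappa+\partial_xq_3(o)\eta\bigr).
\]
Hence $q_2,q_3\in(y,x^2)$. Translations of $\kappa$, $\xi$ and $b$ preserve these conditions and give $p_1=p_2=0$ and $p_3\in(x)$.

Assume that $p_3\in(x^2)$. By 2.6 and (2.3.3), unprojecting $(x,y,\xi)$ gives a domain $B^{(3)}\subset R$ with a new generator $T$ of degree $3$. By 2.4, $B^{(3)}_3=R_3$. With $\sigma$ as in 3.5,
\[
r_1\times r_2\equiv(-\kappa\sigma,0,0)\mod(x,y,\xi).
\]
So $I=(x,y,\xi,\kappa\sigma)$ has quotient $\CC[\eta,\kappa,b,T]/(\kappa\sigma)$, whose canonical module is generated in degree $4$. By adjunction, $\Hom(I,B^{(3)})$ contains an element of degree $3$ outside $B^{(3)}$. Its products with $x$ and $y$ lie in $R_3$. Since $R_3$ is reflexive, the element lies in $R_3$, a contradiction.

Thus $p_3=x$ after rescaling $\eta$, and $Q$ is in (B). The construction in 4.3 shows that $Q$ is admissible.\qed

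\pp{4.3. Proof of 1.4 for (IIB); sufficiency.} Let $Q$ be in (B), with $D_Q$ reduced. By (2.3.3), Lemma 2.6 applies to the two unprojections of 3.5, with $\bar s=a$ and $\bar s=\theta$. Let $B$ be the resulting ring, and put $X=\Proj B$. The divisor $\eta=0$ is $F$.

By 3.5, the central fiber consists of $C_0$ and one curve for each nonzero root of $\sigma(\kappa,1)$. As in 3.6, $B=R(Q)$ and $-K_X$ is ample. By 3.5.1, $X$ has isolated singularities exactly when $\bar X^0$ has no triple point. They are then of type cA outside $P$.

At $P$, the relation expressing $\theta\sigma$ is an equation as in 4.1, with $\sigma_0=\sigma$. So $P$ is of type $\mathrm{cAx/4}$, and $C_0$ is of type (IIB).\qed

\medskip
The point $P$ is double exactly when $\mu^2=4\gamma$. The series $D_Q$ has order at least $5$, and its part of degree $5$ is $(4\gamma-\mu^2)y^5$. If this vanishes, $D_Q$ contains $-\gamma x^4y^2$ when $\gamma\ne0$, and $-4x^3y^3$ when $\gamma=0$. This completes the proof of Corollary 1.6.

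\pp{4.4. Proof of 1.5 for (IIB).} Let $C$ be irreducible. Then $\Delta(H,C)$ is one of the graphs 1.4.1--1.4.3 of \cite{MP14}. It becomes a fiber if we attach a $(-1)$-curve
\begin{itemize}
\item to each of the two $(-3)$-curves in 1.4.1;
\item to the $(-3)$-curve that meets the $(-4)$-curve in 1.4.2;
\item to one of the three end curves that meet the $(-3)$-curve in 1.4.3.
\end{itemize}
These curves have codiscrepancy $3/4$, so the argument of 3.13 applies.

Let $C$ be reducible. Then $(X,C_0)$ is a divisorial contraction to a cDV point \cite[3.1.2]{MP14}. Contracting $C_0$ gives a Gorenstein birational extremal curve germ over $Z$. Hence $Z$ is smooth \cite{Cu}, \cite[4.7]{KM92}.

Embed $(Z,o)$ in $(\CC^2,0)\times\PP^1$ so that the fiber $D=\{0\}\times\PP^1$ has a general direction at $o$. Replacing $Z$ by $X$ gives a terminal threefold $X'$, proper over $(\CC^2,0)$, with central curve $C\cup D'$. Let $G$ be the exceptional divisor of the blowup of $o\in Z$. It is exceptional over $X$. Since $D$ is general,
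\[
-K_{X'}\cdot D'=2-\ord_G(K_X-f^*K_Z).
\]
The right side is the discrepancy of $G$ over $X$, which is positive. So $X'$ is a $\QQ$-conic bundle germ, and 1.4 applies.\qed

\begin{thebibliography}{KM92}
\bibitem[BKR]{BKR} G. Brown, M. Kerber, M. Reid, \emph{Fano 3-folds in codimension 4, Tom and Jerry. Part I}, Compos. Math. 148 (2012).
\bibitem[Cu]{Cu} S. Cutkosky, \emph{Elementary contractions of Gorenstein threefolds}, Math. Ann. 280 (1988).
\bibitem[Du]{Du} T. Ducat, \emph{Divisorial extractions from singular curves in smooth 3-folds, I}, arXiv:1403.7614.
\bibitem[KM92]{KM92} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992), 533--703.
\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[MP08]{MP08} S. Mori, Yu. Prokhorov, \emph{On $\QQ$-conic bundles}, arXiv:math/0603736.
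\bibitem[MP11]{MP11} S. Mori, Yu. Prokhorov, \emph{Threefold extremal contractions of type IA}, arXiv:1004.4188.
\bibitem[MP14]{MP14} S. Mori, Yu. Prokhorov, \emph{Threefold extremal contractions of types (IC) and (IIB)}, arXiv:1106.5180.
\bibitem[MP21]{MP21} S. Mori, Yu. Prokhorov, \emph{General elephants for threefold extremal contractions with one-dimensional fibers: exceptional case}, arXiv:2002.10693.
\bibitem[MP24]{MP24} S. Mori, Yu. Prokhorov, \emph{Toward the classification of threefold extremal contractions with one-dimensional fibers}, arXiv:2410.03165.
\bibitem[NS]{NS} A. N\'emethi, B. Sigurdsson, \emph{Local Newton nondegenerate Weil divisors in toric varieties}, arXiv:2102.02948.
\bibitem[Oka]{Oka} M. Oka, \emph{On the resolution of the hypersurface singularities}, Adv. Stud. Pure Math. 8 (1987).
\bibitem[PR]{PR} S. Papadakis, M. Reid, \emph{Kustin--Miller unprojection without complexes}, arXiv:math/0011094.
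\end{thebibliography}
\end{document}
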